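\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\dual}[1]{{#1}^\star}
\DeclareMathOperator{\val}{val}

\title{\MakeUppercase{Tight Bounds for Collinear Sets in Terms of Dual Circumference}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a triangulation of maximum degree $\Delta$ whose dual has a cycle
of length $\ell$ has a collinear set of size
$\Omega(\ell/\min\{\log\ell,\Delta/\log\Delta\})$, and that this is optimal for
all $\ell$ and all $\Delta\ge6$. The lower bound improves the bound
$\Omega(\ell/\Delta^4)$ of Dujmovi\'c and Morin, and the matching examples
disprove their conjectured bound $\Omega(\ell)$. It follows that every
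$n$-vertex planar graph, whatever its degrees, has a collinear set of size
$\Omega(n^{0.8}/\log n)$. The previous bound was $\Omega(\sqrt n)$.
\end{abstract}

\section{Introduction}

Unless stated otherwise, graphs are finite and simple, and triangulations have
at least four vertices. A set of vertices of a planar graph $G$ is
\emph{collinear} if some crossing-free straight-line drawing of $G$ places all
of them on one line. We write $v(G)$ for the largest size of such a set,
$\dual G$ for the dual of a triangulation $G$, and $c(\dual G)$ for the
\emph{circumference} of $\dual G$, the length of its longest cycle.

Ravsky and Verbitsky \cite{RV} observed that $v(G)=O(c(\dual G))$. In the other
direction, Dujmovi\'c and Morin \cite{DM} proved that
$v(G)=\Omega(c(\dual G)/\Delta^4)$ for triangulations of maximum degree
$\Delta$, and conjectured that the factor $\Delta^4$ can be dropped. We
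determine the correct factor. All implied constants in this paper are absolute.

\begin{thm}\label{thm:main}
If $G$ is a triangulation of maximum degree at most $\Delta$ and
$c(\dual G)=\ell$, then
\[
  v(G)=\Omega\left(\frac{\ell}{\min\{\log\ell,\ \Delta/\log\Delta\}}\right).
\]
\end{thm}

\begin{thm}\label{thm:tight}
For all $n\ge4$ and $\Delta\ge6$ there is a triangulation $G$ with $\Theta(n)$
vertices and maximum degree at most $\Delta$ such that $\dual G$ is Hamiltonian
and
\[
  v(G)=O\left(\frac{n}{\min\{\log n,\ \Delta/\log\Delta\}}\right).
\]
\end{thm}

The graphs in Theorem~\ref{thm:tight} have $c(\dual G)=\Theta(n)$. Thus
Theorem~\ref{thm:main} is best possible, and the conjecture of \cite{DM} is
false.

Duals of triangulations are cubic and 3-connected, and long cycles in such
graphs have been studied extensively since Tutte \cite{Tutte} found a planar
one that is not Hamiltonian. Gr\"unbaum and Walther \cite{GW} constructed planar
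ones with $n$ vertices and circumference $O(n^{0.9859})$. The first polynomial
lower bound is due to Jackson \cite{Jackson}. It was improved by Bilinski et
al.\ \cite{BJMY} and then by Liu, Yu, and Zhang \cite{LYZ}, who proved that
every 3-connected cubic graph on $n$ vertices has circumference
$\Omega(n^{0.8})$. Adding edges to a planar graph until it is a triangulation
and applying Theorem~\ref{thm:main}, we obtain the following.

\begin{cor}\label{cor:main}
Every planar graph $G$ with $n\ge4$ vertices satisfies
$v(G)=\Omega(n^{0.8}/\log n)$.
\end{cor}

To our knowledge, the best earlier bound for all planar graphs was
$\Omega(\sqrt n)$ \cite{Bose,Dujmovic}; see the survey \cite{survey}. The bound
of \cite{DM} beats $\sqrt n$ only when $\Delta=o(n^{0.075})$.

Dujmovi\'c, Frati, Gon\c{c}alves, Morin, and Rote \cite{DFGMR} proved that
collinear sets are \emph{free}: they can be drawn on any point set of the right
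size. Corollary~\ref{cor:main} therefore carries over to the applications of
free sets collected in \cite{survey}. For instance, if a planar graph has a
free set of size $k$, then any straight-line drawing of it can be made
crossing-free without moving some $\sqrt k$ of its vertices
\cite[Lemma~1]{survey}. Hence every straight-line drawing of an $n$-vertex
planar graph can be untangled with $\Omega(n^{0.4}/\sqrt{\log n})$ vertices
fixed. This improves the bound $\Omega(n^{1/4})$ of Bose et al.\ \cite{Bose}.
The best known upper bound is $O(n^{0.4948})$ \cite{CTU}.

From \cite{DM} we take the notions of touched and caressed faces, the passage
from caressed faces to collinear sets, and the idea of modifying a cycle locally
when an associated tree has few leaves. Our local modification is different and
needs no degree bound. It shows that the only obstacle is a pair of vertices
with many common neighbours. We then merge these obstacles, one scale at a time.
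The examples for Theorem~\ref{thm:tight} use Tutte's fragment \cite{Tutte}, in
a recursive substitution of the kind used in \cite{GW}, to put the different
scales in conflict.

\section{Proof of Theorem~\ref{thm:main}}

In this section $G$ is a triangulation drawn on the sphere, and $V=V(G)$. A set
of vertices is \emph{connected} if it is non-empty and induces a connected
subgraph. The neighbours of a vertex form a cycle around it, its \emph{link},
and an \emph{arc} is a subpath of a link. The \emph{apexes} of an edge are the
third vertices of its two faces. We use three standard facts.
\begin{enumerate}
\item[(T1)] Two vertices outside $W\subseteq V$ lie in the same component of
$G-W$ if and only if they lie in the same face of $G[W]$. In particular,
deleting an independent set leaves $G$ connected.
\item[(T2)] A minimal vertex set that is disjoint from two connected sets and
separates them induces a cycle, and this cycle has one of the two sets on each
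side.
\item[(T3)] If $B$ is connected and $y\notin B$ has a neighbour in $B$, then each
component of $G-B-y$ meets the link of $y$ in at most one arc.
\end{enumerate}
The first holds because all faces are triangles, and the second follows from the
first. For the third, two such arcs would give a cycle through $y$ that avoids
$B$ and separates two vertices of $B$.

\subsection{Bonds and Two-Sided Sets}

A \emph{bond} is a partition of $V$ into two connected sets. By planar duality,
the cycles of $\dual G$ correspond to the bonds of $G$, and the length of a
cycle is the number of edges between the two parts. A vertex is \emph{touched}
by a bond if it has a neighbour in the other part. It is \emph{caressed} if its
link consists of one non-empty arc in each part. These are the definitions of
\cite{DM}, stated for vertices of $G$ instead of faces of $\dual G$. Let
$\kappa(G)$ be the largest number of vertices caressed by a bond. Using the
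characterization of collinear sets by Da~Lozzo et al.\ \cite{DaLozzo},
Dujmovi\'c and Morin \cite[Section~2.1]{DM} proved that
\begin{equation}\label{eq:DM}
  v(G)\ge\kappa(G)/4 .
\end{equation}

Call $S\subseteq V$ \emph{two-sided} if there are disjoint connected sets
$A,B\subseteq V\setminus S$, its \emph{witnesses}, such that each vertex of $S$
has a neighbour in both. This is a form of rooted $K_{2,|S|}$ minor, as studied
in \cite{BM,Fiorini}. Let $t(Z)$ be the largest size of a two-sided subset of
$Z\subseteq V$, and put $t=t(V)$. A single vertex is always two-sided.

\begin{lem}\label{lem:equiv}
$t/16\le v(G)\le t+2\le4\kappa(G)+2$.
\end{lem}

\begin{proof}
By the Four Colour Theorem there is an independent two-sided set $S$ with
$|S|\ge t/4$. Since $G-S$ is connected, the witnesses $A,B$ can be enlarged until
they partition $V\setminus S$. Then $(A\cup S,B)$ is a bond, and by (T3) it
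caresses every vertex of $S$. So $\kappa(G)\ge t/4$. With \eqref{eq:DM}, this
gives the first and last inequalities.

Now take a crossing-free straight-line drawing and a horizontal line. Every
inner vertex has a strictly higher neighbour and a strictly lower neighbour, and
the three outer vertices are pairwise adjacent. Hence, if the line contains an
inner vertex, the vertices above it form a connected set, as do those below it,
and the inner vertices on the line form a two-sided set. At most two outer
vertices are on the line.
\end{proof}

\subsection{Tips, Hubs, and the Tree $T$}

Let $Z$ be an independent set, whose elements we call \emph{terminals}. A set
$B\subseteq V\setminus Z$ is \emph{admissible} if it is connected, every terminal
has a neighbour in $B$, and all terminals lie in one component of $G-B$. This
subsection and the next prove the following lemma.

\begin{lem}\label{lem:key}
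If an independent set $Z$ has an admissible set, then there is a set $H$ of
$O(t(Z))$ vertices such that each vertex of $Z\setminus H$ has two neighbours in
$H$.
\end{lem}

We may assume that $|Z|\ge2$. For an admissible set $B$, a \emph{branch} of a
terminal $y$ is a component of $G-B-y$ that contains a terminal. Each branch of
$y$ is adjacent to $y$. A \emph{tip} is a terminal with exactly one branch. A
terminal that is not a tip has at least two neighbours in $B$, because its link
meets at least two branches. Choose an admissible set $B$ that, in this order of
priority,
\begin{enumerate}
\item[(B1)] maximizes the number $k$ of tips;
\item[(B2)] maximizes the number of vertices that lie on paths in $G-B$ between
two distinct terminals;
\item[(B3)] minimizes $|B|$.
\end{enumerate}

Let $A$ be the component of $G-B$ that contains $Z$. A component of $A-Z$ is a
\emph{pocket of $y$} if $y$ is the only terminal adjacent to it, and a
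\emph{connector} if it is adjacent to at least two terminals. The components of
$A-y$ are the branches and the pockets of $y$. Write $\hat y$ for the union of
$\{y\}$ and the pockets of $y$. The connectors and the sets $\hat y$ partition
$A$.

Let $T$ be the bipartite graph that records the adjacencies between terminals
and connectors. It is connected. By (T3) and the independence of $Z$, all
neighbours of $y$ in a given branch lie in one connector. Therefore $T$ is a
tree, the degree of a terminal is its number of branches, and the leaves are the
tips. The union of the other nodes of $T$ is connected and adjacent to every
tip. So the tips form a two-sided set, and
\[
  2\le k\le t(Z).
\]

For each tip fix one neighbour in $B$, its \emph{anchor}. A vertex of $B$ is a
\emph{hub} if it is an anchor or has degree at least 3 in $G[B]$, and is
\emph{plain} otherwise. An edge of $G[B]$ is a \emph{hub edge} if at least one
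of its ends is a hub, and is \emph{thin} if at least one of its ends is plain.
An edge can be both.

\begin{lem}\label{lem:hubs}
There are $O(k)$ hubs and hub edges. Every plain vertex is a cut vertex of
$G[B]$ of degree 2. Every thin edge is a bridge of $G[B]$ and has both apexes in
$A$.
\end{lem}

\begin{proof}
This is trivial if $|B|=1$, so assume $|B|\ge2$. If $b\in B$ is not a cut vertex
of $G[B]$, then $B-b$ is not admissible, since it would be at least as good as
$B$ for (B1) and (B2). So $b$ is the only neighbour in $B$ of some terminal.
That terminal is a tip and $b$ is its anchor. Hence plain vertices are cut
vertices of degree 2, and thin edges are bridges.

It also follows that the vertex--block incidence tree of $G[B]$ has at most $k$
leaves, so its nodes of degree at least 3 have degree sum at most $3k$. Thus the
blocks with at least three vertices contain $O(k)$ vertices and, by planarity,
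$O(k)$ edges. A vertex of degree at least 3 lies in such a block or in at least
three blocks. So there are $O(k)$ hubs, and they are incident with $O(k)$
bridges.

Let $e$ be thin. Each component of $G[B]-e$ contains a non-cut vertex of $G[B]$,
which is an anchor and so is adjacent to $A$. The boundary walk of the face of
$G[B]$ containing $A$ therefore uses $e$. Since $e$ is a bridge, this face lies
on both sides of $e$, and the apexes of $e$ are not in $B$. By (T1) they are in
$A$.
\end{proof}

A node of $T$ is \emph{clean} if it has degree 2 and its vertex set (meaning
$\hat y$, for a terminal $y$) contains no apex of a hub edge. Since $T$ has $k$
leaves, Lemma~\ref{lem:hubs} shows that the nodes that are not clean have degree
sum $O(k)$. Hence the clean nodes induce $O(k)$ paths in $T$.

Let $y$ be a clean terminal and let $X$ be one of its two branches. The
neighbourhood of $X$ is contained in $B\cup\{y\}$ and separates the two branches.
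Choose a minimal separating subset of it. By (T2) this subset induces a cycle
$\Gamma_y$, which passes through $y$ and has one branch on each side. Put
$Q_y=\Gamma_y-y$. This is a path in $G[B]$ with at least one edge. Its two ends
are adjacent to $y$, and its inner vertices are not. We will show that only
$O(k)$ vertices occur as ends of these paths.

\subsection{Surgery}

\begin{lem}\label{lem:apex}
Let $y$ be a clean terminal. A thin edge belongs to $Q_y$ if and only if it has
one apex in each branch of $y$. In particular, every plain vertex of $Q_y$ has a
neighbour in each branch of $y$.
\end{lem}

\begin{proof}
If an edge of $G[B]$ has an apex in each branch, then both of its ends lie on
the induced cycle $\Gamma_y$, so the edge belongs to $Q_y$.

Conversely, let $e$ be a thin edge of $Q_y$. Neither apex is $y$, since
$\Gamma_y$ is induced and does not bound a face. So the apexes lie in $A-y$, on
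opposite sides of $\Gamma_y$. It suffices to show that neither lies in a pocket
$D$ of $y$. Suppose that one does.

Let $f$ be the face of $G[B\cup\{y\}]$ that contains $D$. By (T1), the vertices
in $f$ are exactly those of $D$, and every triangle of $G$ in $f$ has a vertex in
$D$. By (T3), the boundary walk of $f$ visits $y$ exactly once. The rest of it
is a walk $P$ in $G[B]$ that contains $e$ and whose ends are adjacent to $y$.
Each edge of $P$ has an apex in $D$, so all vertices of $P$ are plain, because
$y$ is clean. Thus $P$ uses only bridges and never backtracks, and so it is a
path.

No inner vertex of $Q_y$ is adjacent to $y$, so $Q_y$ is a subpath of $P$. It is
not all of $P$, since then $f$ would be a side of $\Gamma_y$ containing no branch.
Hence some end $u$ of $Q_y$ is an inner vertex of $P$. Put $B'=(B-u)\cup D$. This
set is connected, because both neighbours of $u$ in $B$ are adjacent to $D$.
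Every terminal has a neighbour in $B'$: tips keep their anchors, and other
terminals had two neighbours in $B$. A path in $G-B$ between terminals avoids
$D$, so it is also a path in $G-B'$. Thus $B'$ is admissible and all tips remain
tips. Finally, $u$ is adjacent to $y$ and, by the choice of $\Gamma_y$, to a
branch of $y$. So $u$ lies on a path in $G-B'$ between two terminals. This
contradicts (B1) or (B2).
\end{proof}

\begin{lem}\label{lem:surgery}
If $y,M,y'$ is a path of clean nodes in $T$, where $M$ is a connector, then $Q_y$
and $Q_{y'}$ have the same thin edges.
\end{lem}

\begin{proof}
Let $X$ be the branch of $y$ not containing $y'$, and let $X'$ be the branch of
$y'$ not containing $y$. Then $A$ is partitioned into $X$, $X'$, and
$W=\hat y\cup M\cup\hat y'$. No hub edge has an apex in $W$.

We first show that there is no path $U$ of plain vertices such that
\begin{enumerate}
\item[(a)] $B'=(B\setminus U)\cup M$ is connected;
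\item[(b)] $U$ has a neighbour in each of $X$, $X'$, and $\{y,y'\}$; and
\item[(c)] no terminal in $X\cup X'$ has two neighbours in $U$.
\end{enumerate}
Suppose there is one. Then $y$ and $y'$ are adjacent to $M\subseteq B'$, tips keep
their anchors, and by (c) every other terminal keeps a neighbour in
$B\setminus U$. The set $X\cup U\cup X'$ is connected, contains
$Z\setminus\{y,y'\}$, and is adjacent to both $y$ and $y'$. So $B'$ is
admissible and has $y$ and $y'$ as two new tips. By symmetry assume that $U$ is
adjacent to $y'$, and fix a neighbour $x\in X$ of $U$. An old tip $s\in X'$
remains a tip, because $(X'\setminus\hat s)\cup\{y'\}$ is connected and adjacent
to $U$. In the same way, an old tip $s\in X$ remains a tip if $x\notin\hat s$.
So at most one tip is lost, which contradicts (B1).

Now suppose, without loss of generality, that a thin edge $e$ lies in $Q_y$ but
not in $Q_{y'}$. We will find such a path $U$. By Lemma~\ref{lem:apex}, a thin edge
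that lies in exactly one of $Q_y,Q_{y'}$ has an apex in $W$, so it is not a hub
edge. Let $P=b_0b_1\cdots b_r$ be the path in $G[B]$ through $e$ whose ends are
hubs and whose inner vertices are plain. All its edges are bridges, so each of
$Q_y,Q_{y'}$ meets $P$ in a subpath, possibly empty. Each of $b_0b_1$ and
$b_{r-1}b_r$ lies in both of $Q_y,Q_{y'}$ or in neither.

\medskip\noindent\emph{Case 1: $Q_y$ and $Q_{y'}$ share an edge of $P$.}
Between that edge and $e$ there is a plain vertex $u$ that is an inner vertex of
$Q_y$ and an end of $Q_{y'}$. Take $U=\{u\}$. Condition (b) follows from
Lemma~\ref{lem:apex}, and (c) is trivial.

For (a), let $p,q\in B$ be the vertices just before and just after the arc in
which $M$ meets the link of $y$. They are distinct, since $X$ also meets this
link. They differ from $u$, since $u$ is not adjacent to $y$. A path from $p$ to
$q$ in $B-u$ would form, with $y$, a cycle that separates the two branches of $y$
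and avoids $u$. This is impossible, as $u$ is adjacent to both branches. So $p$
and $q$ lie in the two different components of $G[B-u]$. Both are adjacent to
$M$, which proves (a).

\medskip\noindent\emph{Case 2: $Q_y$ and $Q_{y'}$ share no edge of $P$.}
Then neither contains $b_0b_1$ or $b_{r-1}b_r$, so $Q_y=b_i\cdots b_j$ with
$0<i<j<r$. The graph $G[B]-V(Q_y)$ has two components, one containing
$b_0,\ldots,b_{i-1}$ and one containing $b_{j+1},\ldots,b_r$. Each side of
$\Gamma_y$ contains a tip, and also its anchor, because there is no hub on
$\Gamma_y$. So the two components lie on opposite sides of $\Gamma_y$. Reverse
$P$ if necessary so that $b_0$ is on the same side as $X$. Then none of
$b_{j+1},\ldots,b_r$ has a neighbour in $X$.

The apexes of the hub edge $b_{r-1}b_r$ are in neither $X$ nor $W$, so they are
in $X'$. Thus the path $b_j\cdots b_{r-1}$ has neighbours in both $X$ and $X'$,
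and it must meet $\Gamma_{y'}$. It follows that $Q_{y'}=b_{i'}\cdots b_{j'}$ with
$j\le i'<j'<r$. As before, the two components of $G[B]-V(Q_{y'})$ lie on
opposite sides of $\Gamma_{y'}$. The one containing $b_r$ is on the same side as
$X'$, so none of $b_0,\ldots,b_{i'-1}$ has a neighbour in $X'$.

Take $U=b_j\cdots b_{i'}$. Its only vertex adjacent to $X$ is $b_j$, its only
vertex adjacent to $X'$ is $b_{i'}$, and $b_j$ is adjacent to $y$. This gives (b)
and (c). For (a), it is enough to show that $b_i$ and $b_{j'}$ are adjacent to
$M$. Consider the arc of the link of $b_i$ strictly between $y$ and $b_{i+1}$, on
the side of $\Gamma_y$ opposite to $X$. It does not contain $b_{i-1}$, so it
avoids $B$. One end of it is an apex of $b_ib_{i+1}$, so by
Lemma~\ref{lem:apex} the whole arc lies in the branch of $y$ that contains $y'$.
The other end is adjacent to $y$, and therefore lies in $M$. The argument for
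$b_{j'}$ is symmetric.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
A plain vertex is an end of $Q_y$ exactly when one of its two edges in $G[B]$ is
in $Q_y$ and the other is not. By Lemma~\ref{lem:surgery}, along each of the
$O(k)$ paths of clean nodes, all the paths $Q_y$ have the same plain ends. Let
$H$ consist of these plain ends, the hubs, and the terminals that are not clean.
Then $|H|=O(k)=O(t(Z))$, and each clean terminal $y$ is adjacent to the two ends
of $Q_y$, which are in $H$.
\end{proof}

\subsection{Cells and Markings}

For the rest of this section, fix a bond that corresponds to a cycle of length
$\ell$ in $\dual G$, and colour its parts red and blue. The word
\emph{touched} refers to this bond.

\begin{lem}\label{lem:coloured}
For every set $Z$ of touched vertices there is a set $H$ of $O(t(Z))$ vertices
such that each $z\in Z\setminus H$ has two neighbours in $H$ whose colour is
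opposite to that of $z$.
\end{lem}

\begin{proof}
Partition $Z$ into at most eight monochromatic independent sets. For each of
them the opposite colour class is admissible. Let $H_0$ be the union of the sets
given by Lemma~\ref{lem:key}. It suffices to show that only $O(t(Z))$ vertices of
$Z\setminus H_0$ have a neighbour of their own colour in $H_0$, since we can add
these vertices to $H_0$.

Let $Z'$ be the set of red vertices of this kind, and assume $Z'\ne\emptyset$.
Start with a set $A$ consisting of one red vertex of $H_0$. While $H_0\setminus A$
contains red vertices, add to $A$ a shortest red path from $A$ to the set of
these vertices. By minimality, a vertex of $Z'$ added in such a step is the
second or the second-last vertex of the path. So at the end
$|Z'\cap A|\le2|H_0|$. The set $Z'\setminus A$ is two-sided, with $A$ and the blue
class as witnesses. Hence $|Z'|\le2|H_0|+t(Z)$. The same argument applies to the
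blue vertices.
\end{proof}

A \emph{cell} is a closed disc $D$ bounded by a 4-cycle of $G$ whose colours
alternate, together with a choice of two opposite boundary vertices $a,a'$ as its
\emph{poles}. The other two boundary vertices are its \emph{ends}. A \emph{rung}
of $D$ is a vertex in the interior of $D$ that is adjacent to both poles and has
the colour of the ends. List the ends and rungs in their order around $a$ as
$z_0,\ldots,z_m$, where $z_0$ and $z_m$ are the ends. The paths $az_ia'$ cut $D$
into \emph{subcells} $D_1,\ldots,D_m$. We regard $D_i$ as a cell with poles
$z_{i-1},z_i$ and ends $a,a'$.

A \emph{marking} of $D$ is defined recursively as a set
$S=S_0\cup S_2\cup S_3\cup\cdots\cup S_{m-1}$, where
\begin{enumerate}
\item $S_0$ is a set of rungs of $D$; and
\item for $2\le i\le m-1$, the set $S_i$ is a marking of $D_i$, which must be
empty if a pole of $D_i$ is in $S_0$.
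\end{enumerate}
The vertices of $S_0$ have \emph{depth} 0 in $D$, and the depth in $D$ of a
vertex of $S_i$ is one more than its depth in $D_i$. The \emph{value} $\val(D)$
is the largest size of a marking. It is positive exactly when $D$ has a rung. A
\emph{system} is a set of cells of positive value with pairwise disjoint
interiors, and its value is the sum of their values. Note that a boundary vertex
of one cell of a system is not interior to another.

\begin{lem}\label{lem:separate}
\leavevmode
\begin{enumerate}
\item[(i)] Every marking of a cell $D$ is two-sided, with witnesses $A\ni a$ and
$B\ni a'$ whose other vertices are all interior to $D$.
\item[(ii)] For any system and any bond, the cells whose poles lie in different
parts of the bond have total value at most $t$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), put each unmarked rung $z_i$ into $A$ or $B$ according to the parity of
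$i$. Each $D_i$ with $S_i\ne\emptyset$ now has one pole in each set, so we can
apply induction to it.

For (ii), delete from both parts the interior vertices of the cells in question.
Each part meets the boundary of such a cell in a path, so both parts remain
connected. Then add the witnesses from (i) for a largest marking of each cell.
\end{proof}

\begin{lem}\label{lem:merge}
Let $\mathcal E$ be a system of cells contained in a cell $D$. Suppose that the
poles of each cell of $\mathcal E$ are either the poles of $D$ or two rungs of
$D$. Then $\val(D)\ge\val(\mathcal E)$.
\end{lem}

\begin{proof}
Take a largest marking of each $E\in\mathcal E$. A cell $E$ with the same poles as
$D$ is a union of consecutive subcells of $D$. Its marking involves only rungs
interior to $E$ and subcells whose poles are interior to $E$. So the union of the
markings of all such cells is a marking of $D$.

Now let $E$ have poles $z_i,z_j$ with $0<i<j<m$. Its ends and rungs are at least
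three common neighbours of $z_i$ and $z_j$, all with the colour of $a$. Any of them
other than $a,a'$ is interior to a subcell of $D$. This forces $j=i+1$ and
$E\subseteq D_j$. By the first paragraph, applied to $D_j$, the markings of all
cells with poles $z_{j-1},z_j$ combine to a marking of $D_j$. These two poles are
not interior to any cell of $\mathcal E$, so they are unmarked. Hence the union of
all the markings is a marking of $D$.
\end{proof}

The next proof uses a count that is familiar from planar kernelization
\cite{AFN}.

\begin{lem}\label{lem:cover}
For every set $Z$ of touched vertices there is a system $\mathcal R$ of $O(t(Z))$
cells whose interiors contain all but $O(t(Z))$ vertices of $Z$. Each cell of
$\mathcal R$ has both ends in $Z$ and has at least three vertices of $Z$ in its
interior, and all vertices of $Z$ in its interior are rungs.
\end{lem}

\begin{proof}
Assume $Z\ne\emptyset$, take $H$ from Lemma~\ref{lem:coloured}, and enlarge it if
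necessary so that $|H|\ge3$. For each $z\in Z\setminus H$ choose a path $hzh'$, where
$h,h'\in H$ have the colour opposite to that of $z$. Regard these paths as the
edges of a plane multigraph on $H$. Call two parallel edges equivalent if they
bound a disc with no vertex of $H$ in its interior. Every edge inside such a disc
is parallel to them. Since $|H|\ge3$, each class with at least two edges is
linearly ordered, and its first and last edges bound such a disc containing
exactly the edges of the class. The discs of different classes have disjoint
interiors.

If we keep one edge from each class, then every two parallel edges that remain
have vertices on both sides. By Euler's formula there are therefore at most
$3|H|$ classes. Let $\mathcal R$ consist of the discs of the classes with at least
five edges, with their vertices in $H$ as poles. At most $|H|+4\cdot3|H|$ vertices
of $Z$ are not interior to these discs.
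\end{proof}

\subsection{Light Pairs and Heavy Systems}

A \emph{pair} of a system is the set of poles of one of its cells. The
\emph{weight} of a pair is the total value of the cells of the system with those
poles. Any two vertices are separated by some bond, so by
Lemma~\ref{lem:separate} every weight is at most $t$. A system is
\emph{$w$-heavy} if all its pairs have weight at least $w$.

\begin{lem}\label{lem:double}
For every $w\ge1$ and every $w$-heavy system $\mathcal D$, there is a $2w$-heavy
system of value at least $\val(\mathcal D)-O(t)$.
\end{lem}

\begin{proof}
Let $Z$ be the set of all poles of cells of $\mathcal D$. These vertices are
touched. We first show that
\begin{equation}\label{eq:tZ}
  t(Z)\le16t/w .
\end{equation}
Take an independent two-sided set $S\subseteq Z$ with $|S|\ge t(Z)/4$, and enlarge
its witnesses until they partition $V\setminus S$. Add each vertex of $S$ to one of
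the two witnesses, uniformly and independently at random. The result is a bond.
At least $|S|/2$ pairs meet $S$, and each of them is separated with probability
$1/2$. Lemma~\ref{lem:separate} gives $t\ge w|S|/4$, which proves \eqref{eq:tZ}.

Apply Lemma~\ref{lem:cover} to $Z$ to obtain $\mathcal R$. Let $R\in\mathcal R$ have
poles $h,h'$, and let $x_0,\ldots,x_s$ be its ends and its rungs in $Z$, in order.
Here $s\ge4$. No vertex of $Z$ is interior to a cell of $\mathcal D$. The same holds
for $h$ and $h'$, since each has at least five neighbours in $Z$. The edges $hx_i$
and $h'x_i$ join different colours, so they are not diagonals of cells. Thus the
paths $hx_ih'$ avoid the interiors of all cells of $\mathcal D$.

These paths cut $R$ into discs $R_1,\ldots,R_s$. A cell of $\mathcal D$ whose
interior meets $R$ lies in a single $R_i$. Its poles belong to $Z$ and have equal
colours, so they are either $\{h,h'\}$ or $\pi_i=\{x_{i-1},x_i\}$. In particular,
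every pair with a vertex interior to $R$ is one of the $\pi_i$, and all cells with
poles $\pi_i$ lie in $R_i$.

Call a pair \emph{light} if its weight is less than $2w$. If at least two of the
$\pi_i$ are light pairs of $\mathcal D$, let $\pi_p$ and $\pi_q$ be the first and
last of them. Replace all the cells of $\mathcal D$ in $D=R_p\cup\cdots\cup R_q$ by
the single cell $D$ with poles $h,h'$, omitting $D$ if its value is zero.
Lemma~\ref{lem:merge} applies to all the replaced cells except those with poles
$\pi_p$ or $\pi_q$, so the value drops by less than $4w$. Do this for every
$R\in\mathcal R$.

In the resulting system, each light pair is one of the following:
\begin{enumerate}
\item the set of poles of some $R\in\mathcal R$;
\item the only light pair $\pi_i$ of some $R\in\mathcal R$ in which nothing was
replaced;
\item a pair of $\mathcal D$ neither of whose vertices is interior to a cell of
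$\mathcal R$.
\end{enumerate}
The pairs of the third kind are the edges of a simple graph on $O(t(Z))$
vertices. This graph is planar, since each pair can be drawn through one of its
cells. So there are $O(t(Z))$ light pairs in all. Deleting their cells leaves a
$2w$-heavy system. The total loss is $O(w\,t(Z))$, which is $O(t)$ by
\eqref{eq:tZ}.
\end{proof}

\begin{lem}\label{lem:scales}
There is an absolute constant $c_0$ such that, for every integer $j\ge0$, some
$2^j$-heavy system has value at least $\ell/2-c_0(j+1)t$.
\end{lem}

\begin{proof}
The $\ell$ red--blue edges form a bipartite planar graph, so at least $\ell/2$
vertices are touched. Apply Lemma~\ref{lem:cover} to the set of all touched
vertices. Any set of rungs is a marking, so we obtain a 1-heavy system of value at
least $\ell/2-O(t)$. Now apply Lemma~\ref{lem:double} $j$ times.
\end{proof}

\subsection{Deep Vertices}

Lemma~\ref{lem:scales} is all we need for the bound $\Omega(\ell/\log\ell)$. For
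the bound in terms of $\Delta$, we use the fact that most marked vertices of a
very heavy system have large depth. Since $\Delta$ is only an upper bound on the
degrees, we may assume that it exceeds a large absolute constant. Put
\[
  \gamma=\frac{\ln\Delta}{16\Delta}\qquad\text{and}\qquad
  \epsilon=\gamma\Delta^{-1/4},
\]
so that $\gamma(1-2\gamma)^\Delta\ge\gamma e^{-4\gamma\Delta}=\epsilon$. Two sets
$A$ and $B$ \emph{catch} a vertex if it lies in neither and has a neighbour in
each.

\begin{lem}\label{lem:deep}
Let $D$ be a cell that contains no edge between its two ends, and let $S$ be a
marking of $D$. There is a random pair of disjoint sets $A,B$ of vertices of $D$
such that
\begin{enumerate}
\item $A$ is connected and contains both poles;
\item $B$ contains both ends, and every component of $G[B]$ contains an end; and
\item each vertex of $S$ of depth $d$ is caught with probability at least
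$\min\{\gamma,d\epsilon\}$.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on the number of vertices in $D$. If $D$ has no rung, then $S$ is
empty. In this case let $B$ consist of the two ends, and let $A$ be the arc from
$a$ to $a'$ in the link of $z_0$ that runs along the faces in $D$.

Otherwise $2\le m\le\Delta$. If a subcell contains the edge $aa'$, let $c$ be its
index; this subcell has no rung. If there is no such subcell, let $c=m$. In both
cases no marked vertex is interior to $D_c$, and every other subcell satisfies the
hypothesis of the lemma. Start with $A=\{a,a'\}$ and $B=\{z_0,z_m\}$.

If $c\ge2$, choose a random index $I\in\{1,\ldots,c-1\}$ with
\[
  P_i:=\Pr[I\le i]=(1-2\gamma)^{c-1-i}\qquad(1\le i\le c-1).
\]
Add $z_1,\ldots,z_{I-1}$ to $B$ and add $z_I$ to $A$. For each $i<I$, add the sets
obtained by induction for $D_i$, with the roles of $A$ and $B$ exchanged. This
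joins $z_0,\ldots,z_{I-1}$ within $B$. The subcell $D_I$ has one pole in each set,
and we add the witnesses given by Lemma~\ref{lem:separate}(i), which catch all its
marked vertices. If $c\le m-1$, treat $D_m,D_{m-1},\ldots,D_{c+1}$ in the same way,
starting from $z_m$. At least one of these two steps takes place, so $A$ contains
a rung. The first two properties follow.

The third property is trivial for $d=0$. Consider a marked vertex of depth
$d\ge1$, lying in $D_i$ with $i<c$, say, and put
$\rho=\min\{\gamma,(d-1)\epsilon\}$. Since $\Pr[I=i]\ge2\gamma P_i$, this vertex is
caught with probability at least
\[
  \Pr[I=i]+(1-P_i)\rho\ \ge\ \rho+\gamma P_i\ \ge\ \rho+\epsilon
  \ \ge\ \min\{\gamma,d\epsilon\}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:equiv} it suffices to bound $t$ from below. First apply
Lemma~\ref{lem:scales} with $j=\lfloor\log_2t\rfloor+1$. No pair has weight greater
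than $t$, so the resulting system is empty. Hence $\ell\le2c_0t(\log_2t+2)$, and so
$t=\Omega(\ell/\log\ell)$.

Next take $j=\lceil\sqrt\Delta\rceil$. If $c_0(j+1)t\ge\ell/4$, then
$t=\Omega(\ell/\sqrt\Delta)$, which is more than we need. Otherwise there is a
$2^j$-heavy system of value at least $\ell/4$. Fix a largest marking of each of its
cells, and call a marked vertex \emph{deep} if its depth is at least
$\Delta^{1/4}+1$. Cells with the same poles and disjoint interiors have at most
$\Delta$ rungs and at most $\Delta$ subcells in total. So each pair accounts for at
most $\Delta^{d+1}$ marked vertices of depth $d$, and hence for at most
$2\Delta^{\Delta^{1/4}+2}\le2^{j-1}$ marked vertices that are not deep. Therefore at
least $\ell/8$ vertices are deep.

Call a cell \emph{blocked} if it contains no monochromatic path between its ends.
If a cell is not blocked, then by planarity it contains no monochromatic path
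between its poles, so all its subcells are blocked. Replace each cell that is not
blocked by its subcells, with their inherited markings. We now have blocked cells
with disjoint interiors, and each deep vertex has depth at least $\Delta^{1/4}$ in
one of them.

Apply Lemma~\ref{lem:deep} to each of these cells. Erase the colours in its
interior, give $A$ the colour of its poles, and give $B$ the colour of its ends.
Both colour classes are still connected. Indeed, an old monochromatic path through
the interior of a blocked cell can only have joined its two poles, which are still
joined, and every newly coloured vertex is joined in its colour to the boundary of
its cell. So the caught vertices form a two-sided set. Its expected size is at least
$\gamma\ell/8$, and hence $t=\Omega(\ell\log\Delta/\Delta)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:tight}}

By Lemma~\ref{lem:equiv}, it suffices to construct triangulations in which every
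bond caresses few vertices. We describe bonds as red--blue colourings and often
use the following consequence of connectivity:
\begin{enumerate}
\item[(M)] In a bond, every monochromatic cycle has a side on which all vertices
have the colour of the cycle.
\end{enumerate}

A \emph{piece} is a triangulation, or a single triangle, with a chosen outer face.
We write $|R|$ for the number of inner vertices of a piece $R$. To \emph{paste} a
piece into a triangular face is to draw it there, identifying its outer triangle
with the boundary of the face.

A \emph{tree colouring} is a bond in which both parts induce trees. In a
triangulation with $n$ vertices it has $(3n-6)-(n-2)=2n-4$ red--blue edges, so it
gives a Hamiltonian cycle of the dual. Two tree colourings that agree on the
identified triangle combine to a tree colouring of the pasted graph. No triangle
is monochromatic in a tree colouring. So we can always make them agree, by
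exchanging the colours in the piece if necessary and choosing the identification
suitably.

Throughout this section, $\beta$ is a sufficiently large integer, and
\[
  b=2^\beta,\qquad s=\beta+\lceil\log_2\beta\rceil,\qquad d=2^s .
\]
Thus $\beta b\le d\le2\beta b$, $s\le2\beta$, and $s^2+5b\le d$.

\subsection{Ladders}

A \emph{ladder} is a piece, constructed as follows, whose outer vertices are two
\emph{poles} $a,a'$ and a \emph{base} $x$. A triangle is a ladder of \emph{mass}
$\mu=1$. The \emph{composition} $R$ of ladders $R_1,\ldots,R_m$, where $m\ge2$, is
also a ladder. To form it, draw a path $xu_0u_1\cdots u_m$ inside the triangle
$aa'x$ and join each $u_i$ to $a$ and $a'$. Then, for $1\le i\le m$, paste $R_i$
into the face $u_{i-1}u_ia$, with poles $u_{i-1},u_i$ and base $a$. The mass of $R$
is $\mu(R)=\sum_i\mu(R_i)$.

By induction, $\mu(R)-1\le|R|\le3(\mu(R)-1)$, and $R$ has a tree colouring in which
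the poles have one colour and the base has the other. If every composition used to
build a ladder has at most $m$ parts, then the base has degree at most 3, the poles
have degree at most $2m+3$, and all vertices have degree $O(m)$.

Let $g(R)$ be the largest number of inner vertices of $R$ that are caressed, over
all triangulations containing a pasted copy of $R$ and all their bonds in which the
poles of $R$ have one colour and the base has the other.

\begin{lem}\label{lem:compose}
If $R$ is the composition of $R_1,\ldots,R_m$, then
\[
  g(R)\le\max_{1\le q\le m}\Big(3\mu(R_q)+\sum_{i<q}g(R_i)\Big).
\]
\end{lem}

\begin{proof}
Let $a,a'$ be red and $x$ blue. If $u_q$ is red, then by (M) all vertices inside the
triangle $aa'u_q$ are red, and none of them is caressed. In particular, if $u_0$ is
red then at most one inner vertex of $R$ is caressed. Otherwise let $q\ge1$ be the
first index for which $u_q$ is red, or let $q=m$ if there is none. For $i<q$, the
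ladder $R_i$ has blue poles and a red base, so it contributes at most $g(R_i)$. Each
of $u_0,\ldots,u_{q-2}$ has four neighbours that alternate in colour around it, so it
is not caressed. This leaves $u_{q-1}$, $u_q$, and the inner vertices of $R_q$, which
number at most $3\mu(R_q)$.
\end{proof}

\begin{lem}\label{lem:ladder}
For every integer $i$ with $s^2\le i\le d$, there is a ladder $L_i$ of mass $2^i$ and
maximum degree $O(b\log b)$ such that $g(L_i)\le15\cdot2^i/b$.
\end{lem}

\begin{proof}
Call $g/\mu$ the \emph{rate} of a ladder. We construct $L_i$ with rate at most
$\rho_i=12/b+3i/(bd)\le15/b$, using compositions with $O(\beta b)$ parts.

If $i\le2s^2$, then $i$ is a sum of at most $2s$ terms, each equal to $s$ or $s+1$.
Start from a triangle and, for each term, compose $d$ or $2d$ copies of the current
ladder, respectively. By Lemma~\ref{lem:compose} each step increases the rate by at
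most $3/d$, so the final rate is at most $6s/d\le12/b$.

If $i>2s^2$, compose $s+1$ consecutive groups of $b$ ladders each. For
$1\le j\le s$, group $j$ consists of copies of $L_{i-\beta-j}$. The last group consists
of further copies of $L_{i-\beta-s}$. These indices are at least $s^2$, the total mass
is $2^i$, and all the parts have rate at most $\rho_{i-1}$. Consider the term for $R_q$
in Lemma~\ref{lem:compose}. If $R_q$ is not in the last group, then the later groups have
total mass $b\mu(R_q)$, so the term is at most
\[
  3\mu(R_q)+\rho_{i-1}\big(2^i-b\mu(R_q)\big)\le\rho_{i-1}2^i .
\]
If $R_q$ is in the last group, then $\mu(R_q)=2^i/(bd)$, so the term is at most
$(3/(bd)+\rho_{i-1})2^i=\rho_i2^i$.
\end{proof}

\subsection{A Penalty for Separating the Poles}

\begin{lem}\label{lem:gadget}
There is a triangulation $\Phi$ with 19 vertices, whose faces are $aa'x$, $aa'x'$, and
32 others, such that
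\begin{enumerate}
\item $\Phi$ has a tree colouring in which $a,a'$ are red and $x,x'$ are blue; and
\item every red--blue colouring of $\Phi$ in which $a$ and $a'$ differ has a
monochromatic cycle.
\end{enumerate}
\end{lem}

\begin{proof}
We use the following dual form $F$ of Tutte's fragment. Take a cycle $v_1\cdots v_5$. On
one side put a vertex $o$ adjacent to all five. On the other side put four vertices
$p,q,r,r'$ with links
\[
  p:\ v_1v_2\,r\,r',\qquad q:\ v_3v_4\,r'\,r,\qquad
  r:\ p\,v_2v_3\,q\,r',\qquad r':\ q\,v_4v_5v_1\,p\,r .
\]
The induced paths $v_4\,o\,v_1\,p\,r$ and $v_5\,r'\,q\,v_3\,v_2$ form a tree colouring
of $F$.

We claim that $r$ and $r'$ differ in every colouring of $F$ without a monochromatic
cycle. Suppose that both are red. Then $p$ and $q$ are blue. The cycles $pv_1v_2$ and
$r'v_1v_2r$ show that exactly one of $v_1,v_2$ is red. Likewise, exactly one of $v_3,v_4$
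is red. Every $v_i$ is adjacent to $r$ or $r'$, so $o$ is blue. Now each of the edges
$v_2v_3$, $v_4v_5$, $v_5v_1$ has one red apex and one blue apex, so its ends differ. We
have properly 2-coloured a 5-cycle, which is impossible.

Take $K_4$ on $a,a',x,x'$. Paste a copy of $F$ with outer face $r'rp$ into the face
$axx'$, with $(r',r,p)=(a,x,x')$. Paste another into $a'xx'$, with
$(r',r,p)=(a',x,x')$. Finally, paste a $K_4$ into one of the 30 new faces. The tree
colourings combine as required. In any colouring without a monochromatic cycle, both $a$
and $a'$ differ from $x$, so they have the same colour.
\end{proof}

\subsection{The Recursive Construction}

Put $N_j=2^{s^2+5j}$, and let $G_0$ be a triangle. For $1\le j\le b$, build the piece
$G_j$ in three steps.
\begin{enumerate}
\item Take an octahedron, and paste $\Phi$, with outer face $aa'x'$, into the face that
is disjoint from the outer face of the octahedron.
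\item Paste the ladder $L_{s^2+5j}$, which has mass $N_j$, into the face $aa'x$, with
poles $a,a'$.
\item Paste a copy of $G_{j-1}$ into each of the other 32 faces of $\Phi$.
\end{enumerate}
The octahedron has a tree colouring, so we can choose the identifications so that $G_j$
has one too. The outer vertices of $G_j$ have degree at most 4 in $G_j$. Thus degrees do
not accumulate from level to level, and $G_j$ has maximum degree $O(b\log b)$. Since
$|G_j|=19+|L_{s^2+5j}|+32|G_{j-1}|$ and $N_j=32N_{j-1}$, we have
\begin{equation}\label{eq:size}
  jN_j\le|G_j|\le4jN_j .
\end{equation}

\begin{lem}\label{lem:block}
In any triangulation containing a pasted copy of $G_b$, every bond caresses at most
$144|G_b|/b$ inner vertices of this copy.
\end{lem}

\begin{proof}
Let $\kappa_j$ be the largest possible number of caressed inner vertices of a pasted copy
of $G_j$, so that $\kappa_0=0$. For $j\ge1$, consider a bond that attains $\kappa_j$.
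\begin{enumerate}
\item Suppose that $a$ and $a'$ differ. By Lemma~\ref{lem:gadget} and (M), some face of
$\Phi$ is monochromatic together with everything in it. This face is neither $aa'x$ nor
$aa'x'$, so one copy of $G_{j-1}$ has no caressed inner vertex. Hence
$\kappa_j\le19+3N_j+31\kappa_{j-1}$.
\item Suppose that $a$ and $a'$ agree and $x$ differs from them. By
Lemma~\ref{lem:ladder}, $\kappa_j\le19+15N_j/b+32\kappa_{j-1}$.
\item Suppose that $a$, $a'$, and $x$ agree. By (M), one side of this triangle is
monochromatic. If it is the side containing the ladder, then the bound of the second case
holds. Otherwise only vertices of the ladder are caressed, and the bound of the first case
holds.
\end{enumerate}
Since $19\le N_j/b$, we obtain
\[
  \frac{\kappa_j}{N_j}\le\max\left\{4+\frac{31}{32}\cdot\frac{\kappa_{j-1}}{N_{j-1}},\
  \frac{16}{b}+\frac{\kappa_{j-1}}{N_{j-1}}\right\}.
\]
By induction $\kappa_j/N_j\le128+16j/b$. So $\kappa_b\le144N_b$, and the lemma follows
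from \eqref{eq:size}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
Let $O_k$ consist of $k$ nested octahedra, each pasted into the innermost face of the one
before. It has $3k+3$ vertices, maximum degree at most 6, and a tree colouring. Put
$\lambda=\min\{\log n,\Delta/\log\Delta\}$. If $\lambda$ is below a suitable absolute
constant, then $G=O_n$ satisfies the theorem.

Otherwise let $b$ be the largest power of two that is at most $\delta\lambda$, where
$\delta>0$ is a small absolute constant. Then $|G_b|\le2^{6b}\le n$ by \eqref{eq:size},
and the maximum degree of $G_b$, which is $O(b\log b)$, is at most $\Delta$. Put
$k=\lceil n/|G_b|\rceil$, and obtain $G$ by pasting copies of $G_b$ into $k$ faces of
$O_k$ so that the tree colourings agree. The vertices of $O_k$ have degree at most
$18\le\Delta$ in $G$. The graph $G$ has $\Theta(n)$ vertices and a Hamiltonian dual. By
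Lemma~\ref{lem:block} and the inequality $|G_b|\ge b$,
\[
  \kappa(G)\le3k+3+144k|G_b|/b=O(n/\lambda).
\]
Lemma~\ref{lem:equiv} now gives $v(G)=O(n/\lambda)$.
\end{proof}

\section{Discussion}

For every triangulation $G$, the quantities $v(G)$ and $c(\dual G)$ agree up to a
logarithmic factor. The best exponent for collinear sets in $n$-vertex planar graphs is
therefore equal to the best exponent for long cycles in 3-connected cubic planar graphs.
This exponent lies between $0.8$ and $0.9859$, and its value remains open.

The triangulations of Theorem~\ref{thm:tight} have Hamiltonian duals, so they do not show
that a logarithm is lost when the dual circumference is as small as possible. We do not
know whether $\min_Gv(G)=\Theta(\min_Gc(\dual G))$, where both minima range over all
triangulations with $n$ vertices.

\end{document}
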